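\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\Bad}{\mathbf{Bad}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}

\begin{document}

\title{Exact dimension and slices of the set of badly approximable grids}
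\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all weights, almost every matrix $A$ and every $\eps>0$, we determine the Hausdorff and packing dimensions of the set of targets that are $\eps$-badly approximable for $A$. We also show that this set meets every analytic submanifold in at most the expected dimension. Both results come from statements about grids avoiding an arbitrary spike, which give the optimal constant in a dimension bound of Lim, de Saxc\'e and Shapira. The main tool is a slicing theorem for closed invariant subsets of the space of grids.
\end{abstract}

\maketitle

\section{The main result and its applications}

\subsection{Geometry of numbers}
How many translates of a given lattice can stay out of a given unbounded region of $\R^d$? We consider the regions swept out by a bounded set under a diagonal flow
\[
a_t=\diag(e^{c_1t},\dots,e^{c_dt}),\qquad c_1\ge\dots\ge c_m>0>c_{m+1}\ge\dots\ge c_d,
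\]
with $\sum c_i=0$. Put $a=a_1$, $n=d-m$, $h_j=c_1+\dots+c_j$ and $h=h_m$. Write $\R^d=V^+\oplus V^-$, where $V^+=\R^m$ is expanded and $V^-=\R^n$ is contracted, and let $|\cdot|$ be the supremum norm.

Let $X$ be the space of unimodular lattices in $\R^d$, with its Haar probability measure $m_X$. Let $Y$ be the space of their translates, called \emph{grids}, and $\pi:Y\to X$ the projection. The grids \emph{above} $x$ form the torus $\pi^{-1}(x)\simeq\R^d/x$. Following \cite{LSS}, the \emph{spike} of a non-empty bounded open set $\cO\subset\R^d$ is $S^+(\cO)=\bigcup_{t>0}a_{-t}\cO$. We set
\[
F_\cO(x)=\{y\in\pi^{-1}(x): y\cap S^+(\cO)\text{ is finite}\},\qquad
F^*_\cO(x)=\bigcap_{\cO'\Subset\cO}F_{\cO'}(x),
\]
where $\cO'$ runs over the open sets whose closure is in $\cO$. The second set contains the first. It is the one that corresponds to a Diophantine inequality of the form $\liminf\ge\eps$.

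A \emph{limit measure} of $x$ is a weak* accumulation point of $\del_x^T=\frac1T\sum_{t=0}^{T-1}\del_{a_tx}$. It is $a$-invariant and has mass at most $1$. The lattice $x$ is \emph{heavy} if it has a limit measure of mass $1$, and \emph{equidistributed} if $\del^T_x\to m_X$. Lim, de Saxc\'e and Shapira \cite{LSS} proved that $\dim_HF_\cO(x)<d$ for heavy $x$, and that $\dim_HF_\cO(x)\le d-\del(\cO)$ for almost every $x$. Their argument gives no value for $\del(\cO)$. Two definitions are needed to state the optimal one.

\begin{defi}[Escape rate]\label{def:gamma}
Let $E=\{y\in Y: a_ty\cap\cO=\varnothing\text{ for all }t\in\R\}$, a closed invariant set. We call $\cO$ \emph{avoidable} if $\pi(E)=X$. Let $N_T(x)$ be the least integer $N\ge1$ such that, for every $y$ above $x$, the set $\{u\in V^+:|u|\le1,\ y+u\in E\}$ can be covered by $N$ translates of $\prod_{i\le m}(-e^{-c_iT},e^{-c_iT})$. For an $a$-invariant measure $\nu$ on $X$ of mass at most $1$, put
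\[
\gamma_\nu(\cO)=\lim_{T\to\infty}\frac1T\int\big(hT-\log N_T(x)\big)\,d\nu(x)\in[0,h],
\qquad \gamma(\cO)=\gamma_{m_X}(\cO).
\]
\end{defi}

\begin{defi}
Let $\Delta:[0,h]\to[0,m]$ be the function that is affine on each interval $[h_{j-1},h_j]$ and satisfies $\Delta(h_j)=j$ for $0\le j\le m$, where $h_0=0$.
\end{defi}

Thus $\Delta(\gamma)\ge\gamma/c_1$, with equality if $\gamma\le c_1$ or $c_1=c_m$. Our main result is a formula of Kaplan--Yorke type, in which $\dim_P$ denotes packing dimension.

\begin{thm}[Dimension of the set of bad grids]\label{thm:main}
Let $\cO\subset\R^d$ be a non-empty bounded open set.
\begin{enumerate}
\item\label{main1} For every lattice $x$ and every limit measure $\nu$ of $x$,
\[\dim_HF^*_\cO(x)\le d-\Delta(\gamma_\nu(\cO)).\]
For each compact $K\subset X$ there is $c(\cO,K)>0$, independent of $\nu$, such that $\gamma_\nu(\cO)\ge c(\cO,K)\nu(K)$.
\item\label{main2} If $x$ is equidistributed and $\cO$ is avoidable, then
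\[\dim_HF^*_\cO(x)=\dim_PF^*_\cO(x)=d-\Delta(\gamma(\cO)).\]
If $x$ is equidistributed and $\cO$ is not avoidable, then $\gamma(\cO)=h$ and every grid in $F^*_\cO(x)$ has a point in $V^-$.
\end{enumerate}
\end{thm}

Part~\eqref{main1} contains the main theorem of \cite{LSS}, including its uniformity over tight families of limit measures. Part~\eqref{main2} shows that the bound is attained, whatever the flow and whatever the size or shape of an avoidable $\cO$. The same loss of dimension takes place inside every submanifold.

\begin{thm}[Bad grids on submanifolds]\label{thm:slice}
Let $x$ be equidistributed and let $y$ be a grid above $x$. For every real analytic submanifold $M\subset V^+$,
\[
\dim_P\{u\in M: y+u\in F^*_\cO(x)\}\le\max\{0,\ \dim M-\Delta(\gamma(\cO))\}.
\]
If $c_1=c_m$, this holds for every $C^1$ submanifold.
\end{thm}

The bound is optimal. Indeed, by Theorem~\ref{thm:main} and the Marstrand--Mattila slicing theorem \cite[Theorem~10.10]{Mat}, it is the supremum of the left-hand side over the affine subspaces of a given dimension.

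Suppose that $\cO_r\Subset\cO_{r'}$ for $r<r'$. Then $F^*_{\cO_{r'}}(x)\subset F_{\cO_r}(x)\subset F^*_{\cO_r}(x)$, and $r\mapsto\gamma(\cO_r)$ is monotone, so it has at most countably many discontinuities. This gives the following.

\begin{cor}[Random lattices]\label{cor:main}
For such a family, and for all but countably many of the $r$ with $\gamma(\cO_r)<h$, every equidistributed lattice $x$, and hence $m_X$-almost every lattice, satisfies $\dim_HF_{\cO_r}(x)=d-\Delta(\gamma(\cO_r))$.
\end{cor}

We do not know whether the countable set of exceptions can be removed. One might also hope that Theorem~\ref{thm:main}\eqref{main2} and Theorem~\ref{thm:slice} hold for all heavy lattices, with $\gamma_\nu$ in place of $\gamma$. Section~\ref{sec:ex} shows that neither does.

\subsection{An application to Diophantine approximation}
Fix positive weights $r_1\ge\dots\ge r_m$ and $s_1\le\dots\le s_n$ with $\sum r_i=\sum s_j=1$. Put $\|u\|_{\mathbf r}=\max|u_i|^{1/r_i}$ and $\|q\|_{\mathbf s}=\max|q_j|^{1/s_j}$. For a real $m\times n$ matrix $A$, let
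\[
\Bad_A(\eps)=\Big\{b\in\R^m:\ \liminf_{q\in\Z^n,\ q\to\infty}\ \|q\|_{\mathbf s}\min_{p\in\Z^m}\|Aq+p-b\|_{\mathbf r}\ge\eps\Big\}.
\]
The associated flow has exponents $r_1,\dots,r_m,-s_1,\dots,-s_n$, and the associated lattice and open set are
\[
x_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\Z^d,\qquad
\cO_\eps=\{z\in\R^d:\|z^+\|_{\mathbf r}<\sqrt\eps,\ \|z^-\|_{\mathbf s}<\sqrt\eps\},
\]
where $z^\pm\in V^\pm$ are the components of $z$. Write $\del(\eps)=\Delta(\gamma(\cO_\eps))$, and let $\dim\varnothing=0$.

\begin{thm}\label{thm:app}
For every $A$ such that $x_A$ is equidistributed, and so for Lebesgue almost every $A$, the following hold for all $\eps>0$.
\begin{enumerate}
\item\label{app1} $\dim_H\Bad_A(\eps)=\dim_P\Bad_A(\eps)=m-\del(\eps)$.
\item\label{app2} $\dim_P(M\cap\Bad_A(\eps))\le\max\{0,\dim M-\del(\eps)\}$ for every real analytic submanifold $M\subset\R^m$, and for every $C^1$ submanifold if $r_1=r_m$.
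\end{enumerate}
Moreover $\del(\eps)\sim2^{d}\eps/r_1$ as $\eps\to0$. For an arbitrary $A$ and any limit measure $\nu$ of $x_A$, we have $\dim_H\Bad_A(\eps)\le m-(2^d\nu(X)/r_1-o(1))\eps$.
\end{thm}

Let us compare this with earlier work. For equal weights, $\bigcup_\eps\Bad_A(\eps)$ has full dimension for every $A$ \cite{BHKV}, and it has full dimension in every $C^1$ manifold if $A$ is badly approximable \cite{BSV}. Kim and Neckrasov \cite{KN} determined when it is Lebesgue null. After \cite{LSS}, it was shown that $\dim_H\Bad_A(\eps)=m$ for some $\eps>0$ exactly when $A$ is singular on average, that is, when $0$ is the only limit measure of $x_A$. This is due to Bugeaud, Kim, Lim and Rams \cite{BKLR} for $m=n=1$, and to Kim, Kim and Lim \cite{KKL} for all dimensions and weights. For the remaining matrices, \cite{KKL} proves the bound $m-c(A)\eps/\log(1/\eps)$. See \cite{KW} for bounds that use porosity. These works do not determine the dimension once it drops. The asymptotic formula for $\del(\eps)$ parallels those of Hensley \cite{Hen} and Simmons \cite{Sim} for the homogeneous problem with equal weights. Part~\eqref{app2} is an analogue of Furstenberg's slicing conjecture \cite{Fur70}, proved by Shmerkin \cite{Shm} and Wu \cite{Wu}.

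\subsection{Outline of the proof of Theorem~\ref{thm:main}}
The upper bound comes from cutting the boxes of Definition~\ref{def:gamma} into cubes. The lower bound meets two obstacles.

The first is that these boxes might line up along the fast directions, as in a Bedford--McMullen carpet. We show that no slice of $E$ is larger than expected. If one were, it would produce an invariant measure whose typical points lie on crowded slices. A random shear, which preserves $m_X$, shows that such points are exponentially rare within any set that carries the measure. We may therefore shrink that set again and again, which is absurd. The passage from a slice to a measure is Furstenberg's idea \cite{Fur70}, and the contradiction is in the spirit of \cite{Wu,Aus}. The averaging over shears is Kaufman's method \cite{Kau}. Randomness plays a similar role in the dimension formula of Ledrappier and Young \cite{LY}.

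The second obstacle is that $\cO$ may be large, so that pieces of orbits avoiding it cannot be joined at will. We pass to a minimal subset of $E$ with the same growth rate, and join pieces only above lattices near which the fibers of this subset vary little. These lattices act like the magic words of symbolic dynamics, compare \cite{AQ}.

\subsection{Plan of the paper}
Section~\ref{sec:growth} contains covering estimates. Sections~\ref{sec:slices} and~\ref{sec:large} deal with the two obstacles, for an arbitrary closed invariant set of grids. Theorems~\ref{thm:main} and~\ref{thm:slice} are proved in Section~\ref{sec:mt}, and Theorem~\ref{thm:app} in Section~\ref{sec:dioph}. Section~\ref{sec:ex} gives the counterexample.

\section{Growth rates along the fibers}\label{sec:growth}

\subsection{Action on the space of grids}
The group $\ASL_d(\R)$ acts transitively on $Y$. It preserves $m_Y=\int m_x\,dm_X(x)$, where $m_x$ is the Haar probability measure on $\pi^{-1}(x)$. The map $\pi$ is proper. We give $Y$ the distance induced by a right-invariant Riemannian metric, scaled so that $\dist(y,y+v)\le|v|$, and we write $\cA_\del$ for the closed $\del$-neighborhood of $\cA\subset Y$. For $\del\le1$, two grids are at distance $O(\del)$ exactly when $y'=gy+v$ with $g\in\SL_d(\R)$ and $|g-I|+|v|=O(\del)$. If they lie in the same fiber above a fixed compact set and $\del$ is small, one can take $g=I$.

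Times are integers unless stated otherwise, and $c_*=\min|c_i|$. Implied constants may always depend on the flow and on the subspaces under consideration.

\subsection{Boxes}
Let $W\subset V^+$ be an $a$-invariant subspace, let $Q_W$ be its closed unit ball, and put $h_W=\log\det(a|_W)$. Write $Q$ and $Q^-$ for the closed unit balls of $V^+$ and $V^-$. A \emph{$T$-box} of $W$ is a set $\{u\in W:|a_T(u-u_0)|<1\}$ with $u_0\in W$, and $T$ is its \emph{level}. It has volume $\asymp e^{-h_WT}$, and it lies in an $S$-box for each $S\le T$. A set is \emph{$T$-separated} if $|a_T(u-u')|\ge1$ for any two distinct points of it. The $T$-boxes centered on a maximal $T$-separated subset of a set cover that set, and a $T$-box contains $O(1)$ points of any $T$-separated set.

For $\cA\subset Y$, let $N^W_T(\cA,x)$ be the least integer $N\ge1$ such that, for all $y$ above $x$, the set $\{u\in Q_W:y+u\in\cA\}$ can be covered by $N$ $T$-boxes. We drop the superscript when $W=V^+$. The number $\bar h_T=\frac1T\log N_T^W(Y,x)$ does not depend on $x$ and tends to $h_W$. We use two properties constantly.
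\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $\beta$ is a $t$-box of $W$ and $y$ is above $x$, then $\{u\in\beta:a_t(y+u)\in\cA\}$ can be covered by $N^W_L(\cA,a_tx)$ boxes of level $t+L$.
\item\label{P2} If closed sets $\cA^k$ decrease to $\cA$ and $x_k\to x$, then $N^W_T(\cA^k,x_k)\le N^W_T(\cA,x)$ for large $k$. In particular, for compact $\cA$ and small $\del$, $\sup_xN^W_T(\cA_\del,x)=\sup_xN^W_T(\cA,x)$.
\end{enumerate}
The first follows by applying $a_t$. For the second, note that if $y_k\to y$, an open cover of the compact set $\{u\in Q_W:y+u\in\cA\}$ eventually covers $\{u\in Q_W:y_k+u\in\cA^k\}$.

Let $Z\subset Y$ be closed and $a$-invariant. By \ref{P1}, $\log N^W_T(Z,\cdot)$ is a subadditive cocycle, so we may define
\[
\sigma_\nu(Z,W)=\lim_{T\to\infty}\frac1T\int\log N^W_T(Z,x)\,d\nu(x)=\inf_{T\ge1}\frac1T\int\log N^W_T(Z,x)\,d\nu(x).
\]
Thus $\gamma_\nu(\cO)=h\nu(X)-\sigma_\nu(E,V^+)$. We write $\sigma(Z,W)$ when $\nu=m_X$, and $\sigma(Z)=\sigma(Z,V^+)$. Since $a$ is ergodic for $m_X$, Kingman's theorem shows that $\frac1T\log N^W_T(Z,\cdot)\to\sigma(Z,W)$ almost everywhere and in $L^1(m_X)$.

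\subsection{Covering estimates}
Call a map $\Psi:Q_W\to V^+$ \emph{$\eta$-flat} if
\[
|a_t(\Psi(w)-\Psi(w')-w+w')|\le\eta\,|a_t(w-w')|\qquad(t\ge0,\ w,w'\in Q_W).
\]
Except in the proof of Theorem~\ref{thm:slice}, $\Psi$ will be the inclusion map, which is $0$-flat.

\begin{lem}\label{lem:cover}
Let $\cA^1,\cA^2\subset Y$ be closed, let $\cA^3=Y$, $L\ge1$ and $\eta\ge0$, and put
\[
\phi(y)=\tfrac1L\min\{\log N^W_L(\cA^i_{2\eta},\pi(y)):y\in\cA^i\}.
\]
For every grid $y$, every $\eta$-flat $\Psi$ and every $s$, the set of $w\in Q_W$ with $\sum_{0\le t<T}\phi(a_t(y+\Psi(w)))\le sT$ can be covered by $O_L(e^{(s+2/L)T})$ $T$-boxes.
\end{lem}

\begin{proof}
Let $x=\pi(y)$. For such a $w$, there is a residue $t_0\in[0,L)$ for which the times $t\equiv t_0\bmod L$ contribute at most $sT/L$ to the sum. So for these times $t<T$ there are indices $i(t)$ with $a_t(y+\Psi(w))\in\cA^{i(t)}$ and $\prod_tN^W_L(\cA^{i(t)}_{2\eta},a_tx)\le e^{sT}$. Fix one of the at most $L3^{T/L+1}$ choices of the residue and the indices, and cover $Q_W$ by $O_L(1)$ $t_0$-boxes.

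If $w,w_0\in Q_W$ lie in one $t$-box, then $a_t(y+\Psi(w))$ is within $2\eta$ of $a_t(y+\Psi(w_0)-w_0+w)$. By \ref{P1}, the points of that box that realize our choice are covered by $N^W_L(\cA^{i(t)}_{2\eta},a_tx)$ boxes of level $t+L$. Iterating, we reach a level at least $T$ with $O_L(e^{sT})$ boxes.
\end{proof}

We say that $y$ is \emph{attracted} to $Z$ if all accumulation points of $(a_ty)_{t\ge0}$ lie in $Z$.

\begin{prop}[Upper bound]\label{prop:upper}
Let $Z$ be closed and invariant, let $\eps>0$, and put $s=\sigma_\nu(Z,W)+(1-\nu(X))h_W$. There are $\eta>0$ and a compact set $C\subset Y\smallsetminus Z$ with the following property. Suppose that $\del_x^{T_k}\to\nu$, that $y$ is above $x$ and that $\Psi$ is $\eta$-flat. Then for large $k$, the set of $w\in Q_W$ such that $a_t(y+\Psi(w))\in C$ for at most $\eta T_k$ times $t\in[0,T_k)$ can be covered by $e^{(s+\eps)T_k}$ $T_k$-boxes.

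In particular, the set of $w$ for which $y+\Psi(w)$ is attracted to $Z$ is a countable union of sets, each of which has such a cover for all large $k$.
\end{prop}

\begin{proof}
Given $L$, $\del$ and a relatively compact open set $K\subset X$, let $f$ be equal to $\frac1L\log N^W_L(Z_{2\del},\cdot)$ on $K$ and to $\bar h_L$ elsewhere. Take $L$ large, then $\del$ small, then $K$ large. By \ref{P2} and dominated convergence, we can arrange that
\[
\bar h_L-\int(\bar h_L-f)\,d\nu+2/L<s+\eps/2.
\]
The function $\bar h_L-f$ is non-negative and lower semicontinuous, so $\del_x^{T_k}(f)+2/L<s+\eps/2$ for large $k$. Let $C=\{y\in\pi^{-1}(\overline K):\dist(y,Z)\ge\del\}$, and take $\eta\le\del/2$ with $\eta\bar h_L<\eps/4$. Apply Lemma~\ref{lem:cover} with $\cA^1=\cA^2=Z_\del$, for which $\phi\le f\circ\pi+\bar h_L1_C$. The last assertion holds because an orbit attracted to $Z$ visits $C$ finitely many times.
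\end{proof}

Put $Z^T_\del=\{y:a_ty\in Z_\del\text{ for }0\le t<T\}$.

\begin{lem}\label{lem:uniform}
Given $\eps>0$, the following holds for all small $\del>0$. If $x$ is equidistributed and $T$ is large enough, depending on $x$, then
\begin{equation}\label{eq:regular}
N^W_{S-R}(Z^{S-R}_\del,a_Rx)\le e^{\sigma(Z,W)(S-R)+\eps T}\qquad\text{for all }0\le R\le S\le T.
\end{equation}
\end{lem}

\begin{proof}
By \ref{P2}, there are $L$, $\del$ and a bounded continuous function $f\ge\frac1L\log N^W_L(Z_\del,\cdot)$ with $m_X(f)+2/L<\sigma(Z,W)+\eps/2$. We have $\sum_{R\le t<S}f(a_tx)=(S-R)m_X(f)+o(T)$, uniformly in $R$ and $S$. Apply Lemma~\ref{lem:cover} with $\cA^1=\cA^2=Z_\del$.
\end{proof}

\subsection{Dimensions}
Let $e^{b_1}\ge\dots\ge e^{b_k}$ be the eigenvalues of $a$ on $W\ne0$. Define $\Delta_W$ on $[0,h_W]$ in the same way as $\Delta$, with $b_i$ in place of $c_i$. Since $b_i\le c_i$, we have $\Delta_W\ge\Delta$.

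\begin{lem}\label{lem:cubes}
Let $0\le\gamma\le h_W$. If a subset of $W$ can be covered by $e^{(h_W-\gamma+\eps)T}$ $T$-boxes for infinitely many $T$, its Hausdorff dimension is at most $k-\Delta_W(\gamma)+\eps/c_m$. If this is possible for all large $T$, the same bound holds for its packing dimension.
\end{lem}

\begin{proof}
Choose $j$ with $b_1+\dots+b_{j-1}\le\gamma\le b_1+\dots+b_j$. A $T$-box is covered by $O(\exp(T\sum_{i>j}(b_j-b_i)))$ balls of radius $e^{-b_jT}$, and
\[
\frac{h_W-\gamma+\sum_{i>j}(b_j-b_i)}{b_j}=k-j+\frac{b_1+\dots+b_j-\gamma}{b_j}=k-\Delta_W(\gamma).\qedhere
\]
\end{proof}

\section{Slices of invariant sets}\label{sec:slices}

This section proves the following estimate.

\begin{prop}[No large slices]\label{prop:slices}
Let $Z\subset Y$ be closed and $a$-invariant, and put $\gamma=h-\sigma(Z)$. For every $a$-invariant subspace $W\subset V^+$,
\[\sigma(Z,W)\le\max\{0,h_W-\gamma\}.\]
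\end{prop}

We first pass from large slices to a measure.

\begin{lem}\label{lem:mu}
Suppose that $\sigma=\sigma(Z,W)>0$. There is an $a$-invariant probability measure $\mu$ on $Z$, with $\pi_*\mu=m_X$, that has the following property. If $\kappa>0$ and $\cB^L\subset Z$ are Borel sets with $N^W_L(\cB^L,x)\le e^{(\sigma-\kappa)L}$ for all $x$, then $\mu(\cB^L)\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Put $f_L=\frac1L\log N^W_L(Z,\cdot)$, and take an equidistributed $x$ with $f_T(x)\to\sigma$. There are grids $y_T$ above $x$ and $T$-separated sets $\Sigma_T\subset Q_W$ with $y_T+\Sigma_T\subset Z$ and $\#\Sigma_T\ge e^{(\sigma-o(1))T}$. Let $\mu_T$ be the average of the Dirac masses at $a_t(y_T+u)$ over $u\in\Sigma_T$ and $0\le t<T$. Since $\pi_*\mu_T=\del^T_x$, a subsequence converges to an invariant probability measure $\mu$ on $Z$ with $\pi_*\mu=m_X$.

Let $\cB\subset\cB^L$ be compact. By \ref{P2}, the bound $e^{(\sigma-\kappa)L}$ remains true for some neighborhood $\cB_\del$. Apply Lemma~\ref{lem:cover} with $\cA^1=\cB_\del$ and $\cA^2=Z$. Only $O_L(e^{(\sigma-1/L)T})=o(\#\Sigma_T)$ points $u\in\Sigma_T$ give an orbit along which the average of $\phi$ is at most $\sigma-3/L$. On $Z$ we have
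\[
\phi\le\phi^*:=\max\{f_L\circ\pi,\sigma\}-\kappa1_{\operatorname{int}\cB_\del},
\]
and $\phi^*$ is bounded and upper semicontinuous. Hence $\mu(\phi^*)\ge\sigma-3/L$, which gives $\kappa\mu(\cB)\le\|f_L-\sigma\|_{L^1(m_X)}+3/L$. The right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slices}]
Let $W'=W\oplus\R v_0\subset V^+$, where $av_0=e^cv_0$ and $|v_0|=1$. Write $\sigma=\sigma(Z,W)$ and $\sigma'=\sigma(Z,W')$. By descending induction on $\dim W$, it suffices to prove that $\sigma\le\max\{0,\sigma'-c\}$. Suppose that this fails, let $\mu$ be given by Lemma~\ref{lem:mu}, and put
\[
\theta=\frac{c_m}{2c_1},\qquad\kappa=\frac\theta4\min\{\sigma,\ \sigma+c-\sigma'\}>0.
\]
Call a real number $s$ a \emph{size} if for every $\eps>0$ there are $L>1/\eps$ and a compact set $\cA\subset Z$ with
\begin{equation}\label{eq:size}
\mu(\cA)>1-\eps\qquad\text{and}\qquad N_L(\cA,x)\le e^{(s+\eps)L}\ \text{ for all }x.
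\end{equation}
Then $h$ is a size, and no negative number is. We reach a contradiction by showing that if $s$ is a size, then so is $s-\kappa$.

Fix a small $\eps<\kappa/2$, and $L$, $\cA$ as in \eqref{eq:size}. Choose $\del$ so that $\cA_\del$ satisfies the same covering bound and Lemma~\ref{lem:uniform} applies to $W$ and $W'$. Fix a compact set $K$ with $m_X(K)>1-\eps$, and a number $\del'<1/4$ that is sufficiently small compared with $\del$. In what follows $T\to\infty$, and the constants in $\ll$ may depend on all these choices.

Let $\cA^T$ be the set of $y\in Z$ such that $a_ty\in\cA$ for all but at most $\sqrt\eps\,T$ times $t\in[0,T)$. By Markov's inequality, $\mu(\cA^T)\ge1-\sqrt\eps$. Let $\hat\cA$ be the set of $y\in Z^T_\del$ that satisfy the same condition with $\cA_\del$ in place of $\cA$. Lemma~\ref{lem:cover} gives $N_T(\hat\cA,x)\ll e^{(s+\eps')T}$ for all $x$, where $\eps'=3\eps+\sqrt\eps\sup_L\bar h_L$. Averaging over translations by $Q$, we get
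\begin{equation}\label{eq:hat}
m_Y(\hat\cA)\ll e^{(s-h+\eps')T}.
\end{equation}

Complete an eigenbasis of $W$, together with $v_0$, to an eigenbasis of $\R^d$. Let $w_1,\dots,w_k$ be the coordinates along $W$ and $b_1,\dots,b_k$ their exponents, and put $\omega_i=\min\{1,e^{(b_i-c)T}\}$. Consider the random shear $g\in\SL_d(\R)$ given by
\[
gv=v+\xi(v)v_0,\qquad\xi=\textstyle\sum_i\xi_iw_i,
\]
where the $\xi_i$ are independent and uniform in $[-\del'\omega_i,\del'\omega_i]$. For $0\le t\le T$, the matrix $a_tga_{-t}$ is within $O(\del')$ of the identity.

Let $X_T$ be the set of lattices that satisfy \eqref{eq:regular} for both $W$ and $W'$, so that $m_X(X_T)\to1$. Let $K_T$ be the set of $x\in K$ such that $gx\in X_T$ with probability at least $1/2$. Since $g$ preserves $m_X$, we have $m_X(K_T)\to m_X(K)$. Put $\mathsf Q_T=a_{-T}Q\times Q^-$ and $\cA'=(\cA^T\cap\pi^{-1}(K_T))+2\del'\mathsf Q_T$. The following integral counts pairs of points on a common slice:
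\[
\mathcal I=\int_Y\int_{3Q_W}1_{\cA'}(y)1_{\cA'}(y+w)\,dw\,dm_Y(y).
\]

\noindent\textbf{Claim.} $\mathcal I\ll T\,e^{(\sigma-h_W-4\kappa+2\eps)T}m_Y(\hat\cA)$.

\smallskip
Let $C_0$ bound the coordinates on $3Q_W$. For $w\in3Q_W$, let $S(w)$ be the largest integer $S\in[0,T]$ such that $\omega_i|w_i|\le C_0e^{-cS}$ for all $i$. Put $\zeta=\xi(w)+\zeta_0$, where $\zeta_0$ is independent of $\xi$ and uniform in $[-\del'e^{-cT},\del'e^{-cT}]$. Then $|\zeta|=O(\del'e^{-cS(w)})$. The law of $\zeta$ has density $\ll e^{cS(w)}$: this comes from $\zeta_0$ if $S(w)=T$, and from one of the $\xi_i$ otherwise.

Suppose that $y,y+w\in\cA'$, and put $y'=gy$. Since $g(y+w)=y'+w+\xi(w)v_0$ and $\del'$ is small,
\[
y'\in\hat\cA,\qquad y'+w+\zeta v_0\in Z^T_\del,\qquad y'+w\in Z_\del^{S(w)}.
\]
Also $\pi(y')\in X_T$ with probability at least $1/2$. For each $g$ we change variables from $y$ to $y'$, and we then take expectations. This gives
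\begin{equation}\label{eq:pairs}
\mathcal I\ll\sum_{S=0}^Te^{cS}\int_{\hat\cA\cap\pi^{-1}(X_T)}\vol_{W'}(D_S(y'))\,dm_Y(y').
\end{equation}
Here $D_S(y')$ is the set of $w+\zeta v_0$ with $w\in3Q_W$, $S(w)=S$, $|\zeta|\le e^{-cS}$, $y'+w\in Z^S_\del$ and $y'+w+\zeta v_0\in Z^T_\del$.

Put $R=\lfloor\theta T\rfloor$ if $S\ge(1-\theta)T$, and $R=0$ otherwise, so that $R\le S$. In the first case, $S(w)=S$ implies
\[
|w_i|\ll e^{(c\theta-\min\{c,b_i\})T}\le e^{-b_i\theta T}.
\]
So in both cases the relevant $w$ lie in $O(1)$ $R$-boxes. By \ref{P1} and \eqref{eq:regular} for $W$, they lie in $\ll e^{\sigma(S-R)+\eps T}$ $S$-boxes of $W$. Hence $D_S(y')$ lies in a comparable number of $S$-boxes of $W'$. By \eqref{eq:regular} for $W'$, its part in each of these is covered by $e^{\sigma'(T-S)+\eps T}$ $T$-boxes, each of volume $\asymp e^{-(h_W+c)T}$. Therefore
\[
e^{cS}\vol_{W'}(D_S(y'))\ll\exp\big((\sigma-h_W+2\eps)T-\sigma R-(\sigma+c-\sigma')(T-S)\big).
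\]
Either $R\ge\theta T-1$ or $T-S\ge\theta T$, so the Claim follows from \eqref{eq:pairs}.

\smallskip
Call $y\in\cA^T\cap\pi^{-1}(K_T)$ \emph{crowded} if $\{w\in2Q_W:y+w\in\cA^T\}$ cannot be covered by $e^{(\sigma-\kappa)T}$ $T$-boxes, and let $H$ be the set of crowded grids. The other grids of $\cA^T\cap\pi^{-1}(K_T)$ form a Borel set $\cB^T$ with $N^W_T(\cB^T,x)\le e^{(\sigma-\kappa)T}$ for all $x$. By Lemma~\ref{lem:mu},
\[\mu(H)\ge1-\sqrt\eps-\eps-o(1).\]
For $y\in H+\del'\mathsf Q_T$, the inner integral in $\mathcal I$ is $\gg e^{(\sigma-\kappa-h_W)T}$. The Claim and \eqref{eq:hat} then give
\[
m_Y(H+\del'\mathsf Q_T)\ll T\,e^{(s-h+\eps'-3\kappa+2\eps)T}.
\]
By Markov's inequality, $m_x(H+\del'\mathsf Q_T)\le e^{(s-h+\eps'-2\kappa)T}$ for all $x$ outside a set of measure $o(1)$.

For $x\in K$, the projection $2Q\times Q^-\to\R^d/x$ has bounded multiplicity. Considering a maximal $T$-separated set, we see that $N_T(H,x)\ll e^{hT}m_x(H+\del'\mathsf Q_T)$ whenever $H$ meets the fiber of $x$. So for large $T$ there is a compact set $\cA''\subset H$ with $\mu(\cA'')>1-3\sqrt\eps$ and $N_T(\cA'',x)\le e^{(s-\kappa+\eps')T}$ for all $x\in\pi(\cA'')$. This bound is then at least $1$, so it holds for all $x$. Since $\eps'\to0$ with $\eps$, the number $s-\kappa$ is a size.
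\end{proof}

\section{Measures with large dimension}\label{sec:large}

We now construct many grids above a given equidistributed lattice. In this section all boxes are boxes of $V^+$.

\begin{prop}[Lower bound]\label{prop:lower}
Let $Z\subset Y$ be closed and $a$-invariant with $\sigma=\sigma(Z)>0$, and let $x$ be equidistributed. There are a grid $y$ above $x$ and a probability measure $\lambda$ on a compact set $\cC\subset V^+$ such that
\begin{enumerate}
\item\label{low1} $\dist(a_t(y+w),Z)\to0$ as $t\to\infty$, uniformly in $w\in\cC$;
\item\label{low2} every $T$-box has $\lambda$-measure at most $e^{-(\sigma-o(1))T}$ as $T\to\infty$.
\end{enumerate}
\end{prop}

Let $\dim_a$ be the Hausdorff dimension on $V^+$ defined with covers by boxes, where a $T$-box is given diameter $e^{-T}$. It is countably stable, and invariant under $a$ and under translations. The next lemma adapts an argument of Furstenberg \cite[Proposition~III.1]{Fur67}.

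\begin{lem}\label{lem:furst}
Let $0<s<\sigma$. Above almost every $x$ there is a grid $y$ with $\dim_a\{u\in V^+:y+u\in Z\}\ge s$.
\end{lem}

\begin{proof}
Let $\Omega_L$ be the set of $x$ such that, for each $y$ above $x$, the set $\{u\in Q:y+u\in Z\}$ has a finite cover by boxes of levels $T_i\in[1,L]$ with $\sum e^{-sT_i}\le1$. By compactness of the fibers, $\Omega_L$ is open, and the lattices for which the conclusion fails form an invariant subset of $\bigcup_L\Omega_L$. If this subset is not null, then $m_X(\Omega_L)\to1$ by ergodicity.

Let $C_0$ be such that each $t$-box is covered by $C_0$ boxes of level $t+1$. Fix $L$, $x$ and $y$, and start from a cover of $Q$ by $0$-boxes. Replace a $t$-box by the rescaled cover given by the definition of $\Omega_L$ if $a_tx\in\Omega_L$, and by $C_0$ boxes of level $t+1$ otherwise. Continue until all levels are in $[T,T+L)$. Give a $t$-box the weight $e^{-st}C_0^{-k(t)}$, where $k(t)=\#\{0\le t'<t:a_{t'}x\notin\Omega_L\}$. The total weight never increases, so $N_T(Z,x)\ll e^{s(T+L)}C_0^{k(T+L)}$. Taking $x$ typical gives $\sigma\le s+(1-m_X(\Omega_L))\log C_0$, which is false for large $L$.
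\end{proof}

Consider the closed invariant subsets of $Z$ with the same growth rate $\sigma$. The intersection of a chain of them is the intersection of a decreasing sequence from the chain. It again has growth rate $\sigma$, by \ref{P2} and the formula for $\sigma$ as an infimum. By Zorn's lemma we may assume from now on that
\begin{equation}\label{eq:minimal}
\sigma(Z')<\sigma\quad\text{for every closed invariant }Z'\subsetneq Z.
\end{equation}
The set $\pi(Z)$ is closed, invariant and not null, so $\pi(Z)=X$. Write $Z(x)=Z\cap\pi^{-1}(x)$.

Fix $s\in(0,\sigma)$. Call a grid $y$ \emph{$\del$-rich} if the compact set
\[
\Lambda_\del(y)=\{u\in\del Q:a_t(y+u)\in Z_\del\text{ for all }t\ge0\}
\]
has $\dim_a\Lambda_\del(y)>s$. The $\del$-rich grids form a countable union of closed sets, because the Hausdorff contents of $\Lambda_\del(y)$ are upper semicontinuous in $y$.

Let $G^+$ be the group of $g\in\SL_d(\R)$ with $a_{-t}ga_t\to I$ as $t\to\infty$. Let $P$ be the group of $p\in\SL_d(\R)$ for which $a_tpa_{-t}$ is bounded for $t\ge0$. The product map $P\times G^+\to\SL_d(\R)$ is a local diffeomorphism at the identity. There is $C_1\ge1$ such that the following hold for small $\del$.
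\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $y$ is $\del$-rich, $p\in P$, and $|p-I|,|v|\le\del$, then $py+v$ is $C_1\del$-rich.
\item\label{R2} If $y\in Z$, $g\in G^+$, $|g-I|\le\del$, $t\ge0$, and $ga_ty$ is $\del$-rich, then $a_{-t}ga_ty$ is $C_1\del$-rich.
\end{enumerate}
For \ref{R1}, send $u\in\Lambda_\del(y)$ to $u'=(pu-v)^+$. The grid $py+v+u'=p(y+u)+(v-pu)^-$ stays $O(\del)$-close to $y+u$ in positive time. The map $u\mapsto u'$ preserves $\dim_a$, because $pV^-=V^-$ and $a_tp^{\pm1}a_{-t}$ is bounded. For \ref{R2}, use the map $u\mapsto a_{-t}u$. Up to time $t$, the orbit of $a_{-t}(ga_ty+u)$ stays $O(\del)$-close to that of $y$.

\begin{lem}\label{lem:open}
If $U\subset Y$ is open and meets $Z$, then for every $\eta>0$ the $\eta$-rich grids in $U$ project to a set of positive measure in $X$.
\end{lem}

\begin{proof}
Let $Z'=Z\smallsetminus\bigcup_{t\in\Z}a_tU$ and $s'=\max\{s,\sigma(Z')\}$, so that $s'<\sigma$ by \eqref{eq:minimal}. Almost every $x$ is equidistributed and has above it a grid $y$ with $\dim_a\{u:y+u\in Z\}>s'$. A grid of $Z$ whose forward orbit misses $U$ is attracted to $Z'$. By Proposition~\ref{prop:upper}, the corresponding $u$ form a set of dimension at most $s'$. So for some $t\ge0$, the set $\{u\in V^+:a_ty+u\in Z\cap U\}$ has dimension greater than $s'$. The same is true of its intersection with a ball of radius $\eta$ around one of its points, and that point gives an $\eta$-rich grid in $U$ above $a_tx$. Thus countably many images of the projection under powers of $a$ cover almost all of $X$.
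\end{proof}

\begin{lem}\label{lem:allrich}
Let $\del>0$. For almost every $x$, all grids in $Z(x)$ are $\del$-rich.
\end{lem}

\begin{proof}
Suppose not. By the Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Kec} and Lusin's theorem, there are a compact set $X_0$ of positive measure and a continuous section $x\mapsto y(x)\in Z(x)$ on $X_0$ such that no $y(x)$ is $\del$-rich. Take a compact set $K$ with $m_X(K)>1-m_X(X_0)/2$, and a small $\eta\le\del/C_1^2$. Let $B^+=\{g\in G^+:|g-I|\le\eta\}$.

We first show that there is $\alpha>0$ such that, for every $z\in Z\cap\pi^{-1}(K)$, the set $B^+_z$ of $g\in B^+$ for which $gz$ is $\eta$-rich has Haar measure at least $\alpha$. Cover $Z\cap\pi^{-1}(K)$ by finitely many open sets $U$ that meet $Z$ and have diameter at most $\eta'$, where $\eta'$ is much smaller than $\eta$. If $z\in U$, each $\eta'$-rich grid in $U$ has the form $pgz+v$, where $p\in P$, $g\in G^+$ and $v$ are $O(\eta')$-close to the identity. By \ref{R1}, $g\in B^+_z$. So $\{pg\,\pi(z):p\in P,\ |p-I|\le\eta,\ g\in B^+_z\}$ contains the set of positive measure that Lemma~\ref{lem:open} attaches to $U$ and $\eta'$. This bounds the measure of $B^+_z$ from below.

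Put $g_t=a_{-t}ga_t$. As $t\to\infty$ we have $g_t\to I$ uniformly on $B^+$, so
\[
\int_{B^+}m_X(X_0\smallsetminus g_t^{-1}X_0)\,dg\longrightarrow0.
\]
On the other hand, the pairs $(x,g)$ with $x\in X_0\cap a_{-t}K$ and $g\in B^+_{a_ty(x)}$ have measure at least $\alpha\,m_X(X_0)/2$. For large $t$, one of these pairs therefore has $g_tx\in X_0$. By \ref{R2}, $g_ty(x)$ is $C_1\eta$-rich. By uniform continuity, if $t$ is large then $y(g_tx)$ is a translate of $g_ty(x)$ by a vector of norm at most $\eta$. So $y(g_tx)$ is $\del$-rich by \ref{R1}, a contradiction.
\end{proof}

\begin{lem}\label{lem:branch}
Let $\del>0$. There are an open set $\Omega\subset X$ with $m_X(\Omega)>1-\del$ and a bounded function $T:\Omega\to\Z_{\ge1}$ with the following property. For $x\in\Omega$ and $y\in Z(x)$, there is a $T(x)$-separated set of at least $e^{sT(x)}$ vectors $u\in\del Q$, each of which satisfies
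\begin{itemize}
\item $a_t(y+u)\in Z_\del$ for $0\le t\le T(x)$;
\item $a_{T(x)}(y+u)+v\in Z$ for some $v\in\R^d$ with $|v|\le\del$.
\end{itemize}
\end{lem}

\begin{proof}
The map $x\mapsto Z(x)$ is upper semicontinuous and has non-empty compact values. By Fort's theorem \cite{For}, such a map is continuous for the Hausdorff distance at some point. Hence there are a non-empty open set $\mathcal U\subset X$ and $\eta\in(0,\del)$ such that each grid of $Z_\eta$ above $\mathcal U$ can be moved into $Z$ by a translation of norm at most $\del$.

By Lemma~\ref{lem:allrich}, almost every $x$ is equidistributed and such that all grids in $Z(x)$ are $\eta/3$-rich. Take such an $x$, and cover $Z(x)$ by finitely many sets $y_i+\{|v|<\eta/3\}$ with $y_i\in Z(x)$. Choose $T$ with $a_Tx\in\mathcal U$, so large that each $\Lambda_{\eta/3}(y_i)$ contains a $T$-separated set $\Sigma_i$ of at least $e^{sT}$ points. If $y=y_i+v$ and $u\in\Sigma_i-v^+$, then $|u|\le\eta$ and $a_t(y+u)\in Z_{2\eta/3}$ for all $t\ge0$.

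For $x'$ near $x$, we have $a_Tx'\in\mathcal U$, and each grid in $Z(x')$ is close to a grid in $Z(x)$. The same vectors then keep its orbit in $Z_\eta$ for $0\le t\le T$. So the conclusion holds on a neighborhood of $x$, with $T$ constant. Let $\Omega$ be a finite union of such neighborhoods with $m_X(\Omega)>1-\del$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $s_j\uparrow\sigma$ and $\del_j\downarrow0$ with $\del_1$ small, and let $\Omega_j$, $T_j$ be given by Lemma~\ref{lem:branch} for $s_j$ and $\del_j$. Choose $0=\tau_1<\tau_2<\cdots$ so that, for $j\ge2$,
\begin{itemize}
\item $\tau_{j-1}$ and the functions $T_1,\dots,T_j$ are at most $\del_j\tau_j$;
\item for $t\ge\tau_j$, at most $\del_jt$ times $t'\in[0,t)$ have $a_{t'}x\notin\Omega_j$.
\end{itemize}
The second condition can be met because $\Omega_j$ is open and $x$ is equidistributed.

Start with $t_0=0$ and any $y=y_0\in Z(x)$. Suppose that $y_k\in Z(a_{t_k}x)$ has been chosen, and that $\tau_j\le t_k<\tau_{j+1}$. If $a_{t_k}x\notin\Omega_j$, put $t_{k+1}=t_k+1$ and $u_k=v_k=0$. Otherwise put $t_{k+1}=t_k+T_j(a_{t_k}x)$, choose $u_k$ uniformly at random among the vectors given by Lemma~\ref{lem:branch}, and let $v_k$ be an associated translation. In both cases set
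\[
y_{k+1}=a_{t_{k+1}-t_k}(y_k+u_k)+v_k\in Z(a_{t_{k+1}}x).
\]
The times $t_k$ do not depend on the random choices. Let $\lambda$ be the law of
\[
w=\sum_{k\ge0}\big(a_{-t_k}u_k+a_{-t_{k+1}}v_k^+\big)\in V^+,
\]
and let $\cC$ be the compact set of all its possible values. For $t_k\le t\le t_{k+1}$, the grid $a_t(y+w)$ is the translate of $a_{t-t_k}(y_k+u_k)$ by
\[
\sum_{i>k}a_{t-t_i}u_i+\sum_{i\ge k}a_{t-t_{i+1}}v_i^+-\sum_{i<k}a_{t-t_{i+1}}v_i^-.
\]
Each sum is dominated by a geometric series, and $u_i,v_i\to0$ uniformly. This proves~\eqref{low1}.

If two sequences of choices first differ at step $i$, then $|a_t(w-w')|\ge1-O(\del_1)\ge1/2$ for $t\ge t_{i+1}$. So a $t$-box is compatible with only $O(1)$ outcomes of the steps completed by time $t$. Let $\tau_j\le t<\tau_{j+1}$. By the choice of the $\tau_i$, all but $o(t)$ of the interval $[0,t]$ is occupied by completed random steps that start after $\tau_{j-1}$. Each outcome thus has probability at most $e^{-(s_{j-1}-o(1))t}$, which proves~\eqref{low2}.
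\end{proof}

\section{Proof of the main theorem}\label{sec:mt}

\subsection{Bad grids and the set $E$}
\begin{lem}\label{lem:link}
Let $y$ be a grid above $x$.
\begin{enumerate}
\item\label{link1} If $y\in F^*_\cO(x)$ and $v\in V^-$, then $y+v\in F^*_\cO(x)$.
\item\label{link2} If $y\in F^*_\cO(x)$ and $y\cap V^-=\varnothing$, then $y$ is attracted to $E$.
\item\label{link3} If $\dist(a_ty,E)\to0$, then $y\in F^*_\cO(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Here times are real, and $\cO'\Subset\cO''\Subset\cO$. For each $t_0$, only finitely many points of a grid lie in $\bigcup_{0<t\le t_0}a_{-t}\cO'$. If $t$ is large and $a_t(z+v)\in\cO'$, then $a_tz\in\cO''$, which gives \eqref{link1}. Under the hypothesis of \eqref{link3}, $a_ty$ misses $\cO'$ for all large $t$, which gives \eqref{link3}. Finally, if the orbit of $y$ accumulates outside $E$, then $a_ty$ meets some $\cO'$ for arbitrarily large $t$. A point outside $V^-$ accounts for only a bounded set of these times, and \eqref{link2} follows.
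\end{proof}

Put $B(y)=\{u\in V^+:y+u\in F^*_\cO(x)\}$. By \eqref{link1}, the lift of $F^*_\cO(x)$ to $\R^d$ is a translate of $B(y)\times V^-$. So if $B(y)$ is non-empty, the Hausdorff and packing dimensions of $F^*_\cO(x)$ exceed those of $B(y)$ by exactly $n$ \cite[Chapter~7]{Fal}. By \eqref{link2}, $y+u$ is attracted to $E$ for all but countably many $u\in B(y)$.

The next lemma bounds the escape rate from below.

\begin{lem}\label{lem:block}
Let $K\subset X$ be compact. There is $C_K$ with the following property. Suppose that no grid of $E$ meets the $\rho$-neighborhood of a Borel set $D\subset\R^d$, that $C_Ke^{-c_*\ell}<\rho$, and that $L\ge\max\{2\ell,1/h\}$. Then
\[
\gamma_\nu(\cO)\ge\frac1L\int_Kp\,d\nu,\quad\text{where}\quad p(x)=m_x\{y:a_ty\cap D\ne\varnothing\text{ for some }t\in[\ell,L-\ell]\}.
\]
\end{lem}

\begin{proof}
Let $T=kL$ and let $y$ be above $x$. Take independent random vectors $u_0,\dots,u_{k-1}$ as follows. If $a_{jL}x\in K$, then $u_j$ is uniform in a fundamental domain for $a_{jL}x$ contained in a fixed ball. Otherwise $u_j=0$. The sum $U=\sum_ja_{-jL}u_j^+$ is bounded in terms of $K$. For $u\in V^+$, put
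\[
y_j=a_{jL}\Big(y+u+\sum_{i<j}a_{-iL}u_i^+\Big)+u_j.
\]
If $a_{jL}x\in K$, then $y_j$ is uniform in its fiber conditionally on $u_0,\dots,u_{j-1}$.

Suppose that $y+u+U\in E+a_{-T}Q$. For $t\in[\ell,L-\ell]$, the grid $a_ty_j$ is then a translate of a grid of $E$ by a vector of norm $O_K(e^{-c_*\ell})$, so it misses $D$. This event therefore has probability at most $e^{-\Sigma}$, where $\Sigma=\sum_{j<k}(1_Kp)(a_{jL}x)\le hT$. Integrating over $u$ in a large ball, we find that $\{u\in2Q:y+u\in E+a_{-T}Q\}$ has volume $O_K(e^{-\Sigma})$. Hence $N_T(x)\ll_Ke^{hT-\Sigma}$. Take logarithms, integrate against $\nu$, and let $k\to\infty$.
\end{proof}

\subsection{The dimension formula}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:upper} with $Z=E$ and $W=V^+$, so that $s=h-\gamma_\nu(\cO)$. With Lemma~\ref{lem:cubes}, this gives $\dim_HB(y)\le m-\Delta(\gamma_\nu(\cO))$. If $x$ is equidistributed we may take $T_k=k$, and the bound holds for $\dim_PB(y)$. Next apply Lemma~\ref{lem:block} with $D$ a ball whose closure is in $\cO$, with $\ell$ large and $L=2\ell$. Then $p(x)$ is the measure of the image of $D$ in $\R^d/a_\ell x$, which is bounded below on $K$. This proves~\eqref{main1}.

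Let $x$ be equidistributed, and put $\gamma=\gamma(\cO)$. If $\cO$ is not avoidable, the closed invariant set $\pi(E)$ is null, so $\gamma=h$. Since the orbit of $x$ accumulates at every point of $X$, no grid above $x$ is then attracted to $E$, and Lemma~\ref{lem:link}\eqref{link2} applies. If $\cO$ is avoidable, then $F^*_\cO(x)\supset E\cap\pi^{-1}(x)\ne\varnothing$, which settles the case $\gamma=h$.

Assume that $\gamma<h$, and let $y$, $\cC$ and $\lambda$ be given by Proposition~\ref{prop:lower} for $Z=E$. By Lemma~\ref{lem:link}\eqref{link3}, $\cC\subset B(y)$. Let $W_j$ be the span of the first $j$ coordinate vectors, and put $\sigma_j=\max\{0,h_j-\gamma\}$. Proposition~\ref{prop:slices} gives $\sigma(E,W_j)\le\sigma_j$. Fix $\eps>0$, and choose $\del<1$ so that Lemma~\ref{lem:uniform} holds with $2\del$ for all the $W_j$.

Let $B_0\subset V^+$ be a ball with center $w_0$ and radius $\del e^{-\tau}$, where $\tau$ is large, and put $T_j=\lfloor\tau/c_j\rfloor$. Then $B_0$ lies in one $T_1$-box. Let $j<m$, and let $\beta$ be a $T_j$-box. For $w\in\cC\cap B_0\cap\beta$, write $w-w_0=w'+w''$, where $w'\in W_j$ and the first $j$ coordinates of $w''$ vanish. Then $|a_tw''|\le\del$ for $t\le T_{j+1}$. So $a_t(y+w_0+w')\in E_{2\del}$ for $T_j\le t<T_{j+1}$, while $w'$ ranges in a $T_j$-box of $W_j$. By \ref{P1} and \eqref{eq:regular}, $\cC\cap B_0\cap\beta$ is covered by $e^{\sigma_j(T_{j+1}-T_j)+\eps T_m}$ boxes of level $T_{j+1}$.

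Each $T_m$-box has measure at most $e^{-(\sigma_m-\eps)T_m}$. Therefore
\[
-\log\lambda(B_0)\ge\sigma_mT_m-\sum_{j<m}\sigma_j(T_{j+1}-T_j)-m\eps T_m=\sum_{j=1}^m(\sigma_j-\sigma_{j-1})T_j-m\eps T_m,
\]
where $\sigma_0=0$. Since $\Delta$ has slope $1/c_j$ on $[h_{j-1},h_j]$,
\[
\sum_{j=1}^m\frac{\sigma_j-\sigma_{j-1}}{c_j}=\Delta(h)-\Delta(\gamma)=m-\Delta(\gamma).
\]
The mass distribution principle \cite[Chapter~4]{Fal} gives $\dim_HB(y)\ge m-\Delta(\gamma)-m\eps/c_m$, and we let $\eps\to0$.
\end{proof}

\subsection{Submanifolds}
\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $k=\dim M\ge1$ and $\gamma=\gamma(\cO)$. Suppose first that $M$ is analytic and connected. Outside a proper analytic subset, the projection of $M$ to the first $j$ coordinates has constant rank for each $j$. That subset lies in a countable union of analytic submanifolds of dimension $k-1$. By induction on $k$, we may assume that all these ranks are constant.

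Let $\mathsf I$ be the set of the $k$ indices at which the rank increases. On $M$, the forms $du_i$ with $i\in\mathsf I$ are independent, and each $du_j$ is a combination of those with $i\le j$. Near a given point, $M$ therefore has a parametrization $\Theta$ by a neighborhood of $0$ in $\R^{\mathsf I}\subset V^+$, such that $\Theta_i(u)-u_i$ is constant for $i\in\mathsf I$ and $\partial_i\Theta_j=0$ for $i>j$. The entries of $a_tD\Theta(u)a_{-t}$ are $e^{(c_j-c_i)t}\partial_i\Theta_j(u)$. As $t\to\infty$ and $u\to0$, this matrix converges to an injective linear map $J$ that commutes with the flow. If $c_1=c_m$, the same conclusion holds for any $C^1$ parametrization of a $C^1$ manifold, with $J=D\Theta(0)$.

Let $W$ be the image of $J$, an invariant subspace. Given $\eps>0$, let $\eta$ be given by Proposition~\ref{prop:upper} for $E$, $W$ and $\nu=m_X$. By the mean value inequality, the map $\Psi=a_{t_0}\circ\Theta\circ J^{-1}\circ a_{-t_0}$ is $\eta$-flat on $Q_W$ when $t_0$ is large. Proposition~\ref{prop:slices} gives $\sigma(E,W)\le h_W-\gamma'$, where $\gamma'=\min\{\gamma,h_W\}$. We apply Proposition~\ref{prop:upper} to the grid $a_{t_0}y$, and then Lemma~\ref{lem:cubes}. As $\Psi$ is Lipschitz, the part of $M\cap B(y)$ near the given point has packing dimension at most
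\[
k-\Delta_W(\gamma')+\eps/c_m\le\max\{0,k-\Delta(\gamma)\}+\eps/c_m.
\]
Countably many such neighborhoods cover $M$, and $\eps$ is arbitrary.
\end{proof}

\section{Diophantine approximation}\label{sec:dioph}

We now use the flow attached to the weights, so that $h=1$. We omit the subscripts of $\|\cdot\|_{\mathbf r}$ and $\|\cdot\|_{\mathbf s}$.

\subsection{Badly approximable targets}
The asymptotic statements in Theorem~\ref{thm:app} rest on the following estimate, which is proved in the next subsection.

\begin{prop}[Thin spikes]\label{prop:thin}
For every $\nu$, $\liminf_{\eps\to0}\gamma_\nu(\cO_\eps)/\eps\ge2^d\nu(X)$. Moreover, $\gamma(\cO_\eps)\sim2^d\eps$ as $\eps\to0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
We have
\[
S^+(\cO_\eps)=\{z:\|z^+\|<\sqrt\eps,\ \|z^+\|\,\|z^-\|<\eps\},
\]
and the points of the grid $x_A-b$ are $(Aq+p-b,q)$. So $b\in\Bad_A(\eps)$ exactly when $x_A-b\in F_{\cO_{\eps'}}(x_A)$ for all $\eps'<\eps$. In other words, $\Bad_A(\eps)=-B(x_A)$ for $\cO=\cO_\eps$. The dimension statements now follow from Theorems~\ref{thm:main} and~\ref{thm:slice} and Proposition~\ref{prop:thin}. If $\cO_\eps$ is not avoidable and $x_A$ is equidistributed, then $\Bad_A(\eps)$ is countable and $\del(\eps)=m$.

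Kleinbock, Shi and Weiss \cite[Theorem~1.1]{KSW} proved that $\frac1T\int_0^T\del_{a_tx_A}\,dt\to m_X$ for almost every $A$. Any limit measure $\nu$ of such an $x_A$ satisfies $\int_0^1(a_t)_*\nu\,dt=m_X$. Since $m_X$ is ergodic for $a$, this forces $\nu=m_X$.
\end{proof}

\begin{rem}
Parts \eqref{app1} and \eqref{app2} also apply to the one-sided sets $\mathbf{Bad}^\eps(v)$ of \cite{LSS}, where $n=1$ and only $q>0$ is allowed. For these one takes equal weights and $\cO=\{z:|z^+|<\eps,\ 0<z_d<1\}$.
\end{rem}

\subsection{Thin spikes}
Let
\[
D_\eps=\{z:\|z^+\|\,\|z^-\|<\eps,\ e^{-1}\sqrt\eps\le\|z^-\|<\sqrt\eps\}.
\]
The sets $a_tD_\eps$, $t\in\Z$, are disjoint, no grid of $E$ meets them, and $\vol D_\eps=2^d\eps$. Let $D'$ be the set of points whose $\eps$-neighborhood is in $D_\eps$, and let $D''$ be the $\eps$-neighborhood of $D_\eps$. The set $D_\eps$ is the image of the Jordan measurable set $D_1$ under $\diag(\eps^{|c_i|/2})$, whose entries are at least $\sqrt\eps$. So $\vol D'$ and $\vol D''$ are both $(2^d+o(1))\eps$. Let $\ell$ be the least even integer with $e^{-c_*\ell/2}\le\eps^4$.

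\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:thin}]
Fix a compact set $K$, and apply Lemma~\ref{lem:block} with $D=D'$ and $L=\ell^2$. For $x\in K$, let $\mathcal T(x)=\{t\in[\ell,L-\ell]:a_tx\in K\}$. A random grid above $x$ has on average $\#\mathcal T(x)\vol D'$ points in $\bigcup_{t\in\mathcal T(x)}a_{-t}D'$.

For $t\in\mathcal T(x)$ and $\tau\ge0$, the expected number of pairs of distinct points, one in $a_{-t}D'$ and one in $a_{-t-\tau}D'$, is
\[
\sum_{0\ne v\in a_tx}\vol\big(D'\cap(a_{-\tau}D'-v)\big).
\]
Each term is $O(\eps e^{-\tau})$. It vanishes unless $|v_i|\ll\eps^{c_i/2}$ for $i\le m$ and $|v_i|\ll(\sqrt\eps\,e^\tau)^{|c_i|}$ for $i>m$. For small $\eps$ there is no such $v\ne0$ unless $\sqrt\eps\,e^\tau\gg_K1$, and then there are $O_K(\sqrt\eps\,e^\tau)$ of them. So the sum is $O_K(\eps^{3/2})$. Bonferroni's inequality gives $p(x)\ge\#\mathcal T(x)\vol D'-O_K(L^2\eps^{3/2})$.

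By invariance of $\nu$, $\int_K\#\mathcal T\,d\nu\ge(L-2\ell)(\nu(X)-2\nu(X\smallsetminus K))$. Let $\eps\to0$, and then let $K$ increase to $X$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:thin}]
We use the form of the local lemma due to Peres and Schlag \cite{PS}. Let $\eps$ be small and put $\rho=\eps^{c_*/5}$. Then $\cO_\eps\cup D_\eps$ lies in the ball $B_{\rho^2}$ of radius $\rho^2$ around $0$. Fix an equidistributed $x$ such that no non-zero $\xi$ in the dual lattice $x^*$ vanishes on $V^+$ or on $V^-$. Almost every lattice is of this kind.

We need two facts. First, if $\mathsf D$ is a fundamental domain for a unimodular lattice, then the uniform measure on a box $\mathsf R$ projects to the torus with density at most $\vol(\mathsf R+\mathsf D)/\vol\mathsf R$. Second, if no non-zero dual vector is bounded by $1$ on a symmetric convex body, then a dilate of the body by a factor depending only on $d$ contains a fundamental domain \cite[Chapter~XI]{Cas}.

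Call $t$ \emph{good} if $a_{t-\ell/2}x$ has a fundamental domain of diameter at most $1/\eps$, and \emph{bad} otherwise. At a bad time this lattice has a non-zero dual vector of norm $O(\eps)$. By Siegel's mean value formula and equidistribution, the bad times have upper density $O(\eps^2)$.

For $0\ne\xi\in x^*$, let $I_\xi$ be the set of integers $t$ such that $|\xi|\le1/\rho$ on both $a_{\ell-t}Q$ and $a_{-t}Q^-$. It is a finite interval, and each $t$ lies in $I_\xi$ for finitely many $\xi$. Writing $\langle\cdot\rangle$ for the distance to $\Z$, we have
\begin{equation}\label{eq:dual}
t\in I_\xi,\quad a_t(x+u)\cap B_{\rho^2}\ne\varnothing\quad\Longrightarrow\quad\langle\xi(u)\rangle\le2\rho.
\end{equation}

Let $\cF_t$, $t\ge0$, be nested partitions of $[0,1)^m$ into dyadic cells with sides $\asymp e^{-c_it}$. Let $t\ge\ell$, and let $u$ be uniform in a cell $\alpha$ of $\cF_{t-\ell}$. We estimate three probabilities.
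\begin{enumerate}[label=(\alph*)]
\item If $t$ is good, then $a_t(x+u)$ meets $D_\eps+B_{\eps/2}$ with probability at most $(2^d+o(1))\eps$. Indeed, the box $a_{t-\ell/2}\alpha\times\eps^{-2}Q^-$ has sides $\gg\eps^{-2}$, so it projects to $\R^d/a_{t-\ell/2}x$ with density at most $1+O(\eps)$. Since $a_{\ell/2}$ maps $\eps^{-2}Q^-$ into $B_{\eps/2}$, the probability is at most $(1+O(\eps))\vol D''$.
\item If $t$ lies in no $I_\xi$, then $a_t(x+u)$ meets $B_{2\rho^2}$ with probability $O(\rho)$. Indeed, by the two facts above, $\alpha\times\rho\,a_{-t}Q^-$ projects to $\R^d/x$ with bounded density. So the probability is $O(\vol B_{3\rho})$.
\item If $t=\min I_\xi$, then $\langle\xi(u)\rangle\le3\rho$ with probability $O(\rho)$. Indeed, the maximum of $|\xi|$ on $a_{\ell-t}Q$ is then $\asymp1/\rho$, so $\xi$ varies by more than $1$ along some edge of $\alpha$.
\end{enumerate}
On a cell of $\cF_{t+\ell}$, the vector $a_tu$ varies by less than $\min\{\eps/2,\rho^2\}$. In case (c), $\xi(u)$ varies by less than $\rho$ on such a cell.

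Choose $t_0>\ell$ beyond all the intervals $I_\xi$ that contain $\ell$, and declare $t_0$ to be bad. Let $T>t_0$. Take a minimal family of intervals $I_\xi$ covering those bad times in $[t_0,T]$ that lie in some such interval. Its members have distinct left endpoints, all in $(\ell,T]$, and there are at most as many members as bad times. For $\ell\le t\le T$, let $H_t$ be the union of the cells of $\cF_{t+\ell}$ that contain a point $u$ such that
\begin{itemize}
\item $t\ge t_0$ is good and $a_t(x+u)$ meets $D_\eps$; or
\item $t\ge t_0$ is bad, lies in no $I_\xi$, and $a_t(x+u)$ meets $B_{\rho^2}$; or
\item $t$ is the left endpoint of a member $I_\xi$ of the family and $\langle\xi(u)\rangle\le2\rho$.
\end{itemize}
By (a), (b) and (c), $H_t$ fills a proportion at most $p_t$ of each cell of $\cF_{t-\ell}$, where
\[
p_t\le\bar p=O(\rho),\qquad\limsup_{T\to\infty}\frac1T\sum_tp_t\le(2^d+o(1))\eps+O(\rho\eps^2).
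\]

Let $\Gamma_t=[0,1)^m\smallsetminus\bigcup_{t'\le t}H_{t'}$, and put $\vartheta=(1-2\bar p)^{-2\ell}=1+o(1)\le2$. We claim that $\vol\Gamma_t\ge(1-\vartheta p_t)\vol\Gamma_{t-1}$. The set $\Gamma_{t-2\ell}$ is a union of cells of $\cF_{t-\ell}$, so by induction
\[
\vol(H_t\cap\Gamma_{t-1})\le p_t\vol\Gamma_{t-2\ell}\le\vartheta p_t\vol\Gamma_{t-1},
\]
which proves the claim. Hence $\limsup_T\frac1T\log(1/\vol\Gamma_T)\le(2^d+o(1))\eps$.

Let $u\in\Gamma_T$. By the construction and \eqref{eq:dual}, $a_{t_0}(x+u)$ misses $\cO_\eps$, and $a_t(x+u)$ misses $D_\eps$ for $t_0\le t\le T$. It follows that $a_\tau(x+u)$ misses $\cO_\eps$ for all real $\tau\in[t_0,T]$. So, for a given compact set $C\subset Y\smallsetminus E$, the number of times $t\in[0,T)$ with $a_t(x+u)\in C$ is bounded independently of $T$ and $u$. Proposition~\ref{prop:upper} now gives $\liminf_T\frac1T\log(1/\vol\Gamma_T)\ge\gamma(\cO_\eps)$, and the two estimates together finish the proof.
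\end{proof}

\section{Examples}\label{sec:ex}

We finish by showing that heaviness cannot replace equidistribution in Theorem~\ref{thm:main}\eqref{main2} or in Theorem~\ref{thm:slice}.

\begin{prop}[A heavy lattice with large slices]
Let $a_t=\diag(e^{2t},e^t,e^{-t},e^{-2t})$. There are a lattice $x$ with a bounded orbit and a unique limit measure $\nu$, and a bounded open set $\cO$ with $\gamma_\nu(\cO)>0$, such that
\[\dim_HF^*_\cO(x)<4-\Delta(\gamma_\nu(\cO)).\]
Moreover, $F_\cO(x)$ contains all the translates of some grid along a line in $V^+$.
\end{prop}

\begin{proof}
Split $\R^4$ into the planes spanned by $e_1,e_4$ and by $e_2,e_3$. Let $x=x_1\times x_2$, where $x_1$ and $x_2$ are unimodular lattices in these planes with periodic orbits under the flow. On the product of the two orbits, $a$ acts as a rotation of a torus, so $\del^T_x$ converges to a probability measure $\nu$.

Let $\cO=\cO_1\times\cO_2$ be a product of discs centered at $0$. Take $\cO_1$ so large that every grid above the orbit of $x_1$ meets it. Let $z_2=x_2+v/2$, where $v\in x_2$ is primitive. Since $2z_2\subset x_2\smallsetminus\{0\}$, we can take $\cO_2$ so small that $a_tz_2$ never meets it. Then $(x_1\times z_2)+\R e_1\subset F_\cO(x)$.

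Above the product of the two orbits, a grid $y_1\times y_2$ lies in $E$ exactly when $y_2$ lies in the corresponding set $E_2$ for $\cO_2$. Hence $N_T(x_1'\times x_2')\asymp e^{2T}N_T(x_2')$ on this product. So $\gamma=\gamma_\nu(\cO)$ equals the escape rate of $\cO_2$ for the limit measure of $x_2$. It lies in $(0,1]$ by Theorem~\ref{thm:main}\eqref{main1}, and thus $\Delta(\gamma)=\gamma/2$.

For all but countably many $(u_1,u_2)\in B(x)$, the grid $x_2+u_2e_2$ is attracted to $E_2$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:cubes}, applied in the second plane, such $u_2$ form a set of dimension at most $1-\gamma$. Therefore $\dim_HF^*_\cO(x)\le4-\gamma<4-\gamma/2$.
\end{proof}

\end{document}
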